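\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\qpf}[1]{\langle\!\langle #1]]}
\DeclareMathOperator{\ani}{an}

\begin{document}

\title[The Witt kernel of a quartic extension by linear algebra]
{The Witt kernel of a quartic extension in characteristic two
by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E/F$ be a simple field extension of degree $4$ in characteristic $2$.
Hoffmann and Sobiech found Pfister forms that generate the kernel
$W_q(E/F)$ of the map $W_qF\to W_qE$ of quadratic Witt groups. We give
a short proof of their theorem. Apart from linear algebra, it uses only
the Witt decomposition of nonsingular forms and the hyperbolicity of
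isotropic Pfister forms. It also shows that every nonzero anisotropic form
in the kernel dominates a Pfister neighbor of one of the generators.
\end{abstract}

\keywords{quadratic form, Witt kernel, quartic extension, Pfister form,
cubic resolvent, Brauer kernel}

\subjclass[2020]{Primary 11E04; Secondary 11E81, 12F05, 16K50}

\maketitle

\section{Introduction}

The quadratic forms over a field $F$ that become hyperbolic over an
extension $E$ make up the Witt kernel of $E/F$. It is usually much easier
to write down forms in this kernel than to prove that they generate it.
For simple extensions of degree $4$, generators were determined by
Sivatski \cite{si} in characteristic not $2$, and by Hoffmann and Sobiech
\cite[Theorem 5.4]{hs} in characteristic $2$. The aim of this note is to
give a simpler proof of the latter theorem, in its full generality.

The proof in \cite{hs} starts from one isotropic vector
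$\alpha^2u+\alpha v+w$ over $E=F(\alpha)$ and studies the span of $u,v,w$.
Its difficult part is the case where this span is totally singular of
dimension $3$, which is too small for the induction on the dimension to
proceed. We use all the vectors of this shape in a maximal totally
isotropic subspace. For an anisotropic form in the kernel there is exactly
one for each $u$, so that $v=Su$ and $w=Tu$ for linear maps $S$ and $T$.
Either some $u$ is not orthogonal to $Tu$, and then $u,Su,Tu$ suffice for
the induction, or the missing fourth vector is simply $STu$.

Notation is fixed in \S 2 and \S 3. In \S 4 we review earlier work and say
which ideas are taken from it. The main result, Theorem \ref{main}, is
proved in \S 5, and in \S 6 we recover from the proof the description of
the $2$-torsion in the Brauer kernel.

\section{Definitions and standard facts}

All fields have characteristic $2$ unless we say otherwise, and all forms
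are of finite dimension. A quadratic form $q$ on an $F$-vector space $V$
has the polar form $B(x,y)=q(x+y)+q(x)+q(y)$, which satisfies $B(x,x)=0$.
We call $q$ nonsingular if $B$ is nondegenerate. The symbols $[r,s]$ and
$\qf{r_1,\ldots,r_n}$ stand for the quadratic forms $rX^2+XY+sY^2$ and
$\sum r_iX_i^2$. We write $\psi\prec q$, and say that $q$ dominates $\psi$,
if $\psi$ is isometric to the restriction of $q$ to a subspace.

The Witt group $W_qF$ of nonsingular quadratic forms has exponent
dividing $2$. It is a module over the Witt ring $WF$ of symmetric bilinear
forms, in which the $1$-dimensional bilinear form $\qf{\lambda}_b$ acts by
$q\mapsto\lambda q$. The kernel of the scalar extension map $W_qF\to W_qE$,
$q\mapsto q_E$, is the submodule $W_q(E/F)$.

A (quadratic) Pfister form is a form
$$\pi=\qpf{r_1,\ldots,r_n,s}
=\qf{1,r_1}_b\otimes\cdots\otimes\qf{1,r_n}_b\otimes[1,s]$$
with $n\geq 0$, $r_i\in F^*$ and $s\in F$. A neighbor of $\pi$ is a form
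$\psi$ with $2\dim\psi>\dim\pi$ and $\psi\prec\lambda\pi$ for some
$\lambda\in F^*$. With $\wp(x)=x^2+x$, the form $[1,s]$ is isotropic over
$E$ exactly when $s\in\wp(E)$.

The proof of Theorem \ref{main} quotes only the following two textbook
facts; see \cite[\S\S 8, 9]{ekm}.
\begin{enumerate}
\item[(W)] A nonsingular form $q$ is the orthogonal sum of an anisotropic
form $q_{\ani}$, which is unique up to isometry, and of $i$ hyperbolic
planes, where $i$ is the largest dimension of a totally isotropic subspace.
\item[(P)] An isotropic Pfister form is hyperbolic.
\end{enumerate}
The induction rests on a familiar consequence of (W).

\begin{lemma}\label{reduce}
If a nonsingular form $q$ dominates a neighbor of a Pfister form $\pi$,
then $\dim(q\perp\lambda\pi)_{\ani}<\dim q$ for some $\lambda\in F^*$.
\end{lemma}

\begin{proof}
Let $\psi\prec q$ and $\psi\prec\lambda\pi$ with $2\dim\psi>\dim\pi$. The
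diagonal in $\psi\perp\psi\prec q\perp\lambda\pi$ is totally isotropic. By
(W), $\dim(q\perp\lambda\pi)_{\ani}\leq\dim q+\dim\pi-2\dim\psi<\dim q$.
\end{proof}

\section{Quartic extensions and the cubic resolvent}

From here on, $E=F(\alpha)$ has degree $4$ over $F$. The minimal polynomial
of $\alpha$ and its cubic resolvent are
$$f(X)=X^4+aX^3+bX^2+cX+d,\qquad f_C(X)=X^3+bX^2+acX+a^2d+c^2.$$
We choose $\alpha$ so that
\begin{equation}\label{normal}
b=0\quad\text{or}\quad a=c=0.
\end{equation}
This is always possible. If $a\neq 0$, replacing $\alpha$ by $\alpha+b/a$
removes the quadratic term. If $a=0$ and $c\neq 0$, replacing $\alpha$ by
$\alpha^{-1}$ leads to $a\neq 0$.

Every polynomial admitted in \cite[Theorem 5.4]{hs} satisfies
\eqref{normal}. The situation called ``case 2'' there, in which $E/F$ is
neither separable nor purely inseparable, is $a=c=0$, $b\neq 0$.

\section{Earlier results on Witt kernels}

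In characteristic not $2$, Lam, Leep and Tignol \cite{llt} computed the
Witt kernel of a quartic extension with a quadratic subextension, and
Sivatski \cite{si} that of an arbitrary quartic extension. In
characteristic $2$, the biquadratic extensions were settled by Baeza
\cite{b} (separable), Ahmad \cite{a2} (mixed), and Mammone and Moresi
\cite{mm} (purely inseparable). The last of these are the only quartic
extensions that are not simple. Ahmad \cite{a3} treated $F(\sqrt[4]{d})$,
and Hoffmann and Sobiech \cite{hs} all simple quartic extensions. Later,
differential forms were used by Sobiech \cite{so} for purely inseparable
extensions of any degree, and by Aravire and Jacob \cite{aj} for the graded
kernels of cyclic and dihedral quartic extensions. The proof in \cite{hs}
is the only earlier one known to us that covers all simple quartic
extensions in characteristic $2$.

We keep from \cite{si} and \cite{hs} the use of isotropic vectors of degree
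$2$ in $\alpha$, found by counting dimensions, and the induction by
subtracting Pfister forms. The identity in Lemma \ref{resolvent} is that of
\cite[Lemma 5.3]{hs}, and the vector $z$ in Case 1 below comes from the
changes of variables in the proof of \cite[Theorem 5.4]{hs}. The idea of
expressing hyperbolicity over $F(\alpha)$ by a factorization of $f$ with
noncommuting coefficients is due, for separable $f$, to Haile and Tignol
\cite{ht}; see also \cite{hrt}. Proposition \ref{operators} is a version of
that idea for quadratic forms which needs no separability.

The simplification comes from applying it to the totally singular case. In
\cite{hs} that case is handled by going up to $F(\alpha^2)$, using the
structure of forms split by an inseparable quadratic extension, enlarging
a subform by a lemma on multiples of Pfister forms
\cite[Lemma 2.4]{hs}, descending by Witt index computations with singular
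forms, and correcting the given form by a binary one. Case 2 below replaces
these steps by three orthogonality relations. We need no results on forms
under quadratic extensions, no Witt theory of singular forms \cite{hl},
and no bilinear Witt kernels \cite{dh}.

\section{The Witt kernel of a simple quartic extension}

\begin{prop}\label{operators}
Let $q$ be an anisotropic nonsingular form on $V$, with polar form $B$,
such that $q_E$ is hyperbolic. There are $F$-linear maps $S,T:V\to V$ such
that for all $u\in V$,
\begin{equation}\label{ST}
\begin{aligned}
B(u,Su)&=a\,q(u), &\qquad q(Su)+B(u,Tu)&=b\,q(u),\\
B(Su,Tu)&=c\,q(u), & q(Tu)&=d\,q(u).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Let $n=\dim V$, and let $W\subset V_E$ be a totally isotropic $E$-subspace
of dimension $n/2$, so that $\dim_FW=2n$. If $v,w\in V$ and
$\alpha v+w\in W$, then $q(v)\alpha^2+B(v,w)\alpha+q(w)=0$. Hence
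$q(v)=q(w)=0$, and $v=w=0$. Counting dimensions over $F$ gives
$$V_E=W\oplus\alpha V\oplus V.$$
Projecting $\alpha^2u$ to the last two summands defines linear maps $S,T$
with $\alpha^2u+\alpha Su+Tu\in W$ for all $u\in V$. Since $q_E$ vanishes
on $W$,
$$q(u)\alpha^4+B(u,Su)\alpha^3+\bigl(q(Su)+B(u,Tu)\bigr)\alpha^2
+B(Su,Tu)\alpha+q(Tu)=0.$$
Subtract $q(u)f(\alpha)=0$ and compare the coefficients of
$1,\alpha,\alpha^2,\alpha^3$.
\end{proof}

\begin{lemma}\label{resolvent}
For every $e\in F^*$, the form $[1,d/e^2]_E$ takes the value
$f_C(e)\alpha^2$ at a nonzero vector.
\end{lemma}

\begin{proof}
Put $x=e\alpha^2+c\alpha\neq 0$ and $y=a\alpha+e$. The value at $(x,ey)$ is
\begin{align*}
x^2+exy+dy^2
&=e^2(\alpha^4+a\alpha^3+c\alpha+d)+(e^3+ace+a^2d+c^2)\alpha^2\\
&=e^2f(\alpha)+f_C(e)\alpha^2=f_C(e)\alpha^2.\qedhere
\end{align*}
\end{proof}

The first assertion of the next theorem is \cite[Theorem 5.4]{hs}.

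\begin{theo}\label{main}
The following Pfister forms generate the $WF$-module $W_q(E/F)$:
\begin{enumerate}
\item[{\rm (a)}] $[1,g]$, where $g\in F\cap\wp(E)$;
\item[{\rm (b)}] $\qpf{g,h}$, where $g\in F^*\cap E^2$ and $h\in F$;
\item[{\rm (c)}] $\qpf{f_C(e),d/e^2}$, where $e\in F^*$ and
$f_C(e)\neq 0$;
\item[{\rm (d)}] (only if $a=c=0$ and $b\neq 0$) $\qpf{b,d,h}$, where
$h\in F$.
\end{enumerate}
Moreover, every nonzero anisotropic form in $W_q(E/F)$ dominates a neighbor
of one of these forms.
\end{theo}

\begin{proof}
The listed forms are isotropic over $E$. This is clear for (a) and (b). A
form of type (c) dominates $[1,d/e^2]\perp\qf{f_C(e)}$, which is isotropic
over $E$ by Lemma \ref{resolvent}. A form of type (d) dominates
$\qf{1,b,d}$, which vanishes at $(\alpha^2,\alpha,1)$. By (P), they all lie
in $W_q(E/F)$.

By Lemma \ref{reduce} and induction on the dimension, it now suffices to
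prove the last assertion. Let $q$ be a nonzero anisotropic form in
$W_q(E/F)$, and let $V,B,S,T$ be as in Proposition \ref{operators}. Scaling
$q$ affects neither the assertion nor the identities \eqref{ST}.

\medskip

\emph{Case 1: $B(u,Tu)\neq 0$ for some $u\in V$.}
Scale $q$ so that $q(u)=1$, and put $e=B(u,Tu)$. The vectors $u$ and
$e^{-1}Tu$ span a nonsingular plane on which $q$ is $[1,d/e^2]$. If
$f_C(e)=0$, this form is isotropic over $E$ by Lemma \ref{resolvent}, so it
is of type (a) and we are done. Otherwise put $z=cu+eSu+aTu$. By
\eqref{ST},
\begin{gather*}
B(u,z)=ea+ae=0,\qquad B(Tu,z)=ce+ec=0,\\
q(z)=c^2+e^2(b+e)+a^2d+3ace=f_C(e)\neq 0.
\end{gather*}
Thus $q$ dominates $[1,d/e^2]\perp\qf{f_C(e)}$, a neighbor of a form of
type (c).

\medskip

\emph{Case 2: $B(u,Tu)=0$ for all $u\in V$.}
Then $q(Su)=b\,q(u)$ for all $u$. If $b=0$, anisotropy forces $S=0$, and
\eqref{ST} gives $a=c=0$. If $b\neq 0$, then $a=c=0$ by \eqref{normal}. So
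$u,Su,Tu$ are pairwise orthogonal for every $u$. Polarizing the identities
$B(u,Su)=0$ and $q(Su)=b\,q(u)$ gives $B(x,Sy)=B(Sx,y)$ and
$B(Sx,Sy)=bB(x,y)$ for $x,y\in V$. Therefore
\begin{gather*}
B(u,STu)=B(Su,Tu)=0,\qquad B(Su,STu)=bB(u,Tu)=0,\\
B(Tu,S(Tu))=0.
\end{gather*}
Fix $u\neq 0$ and scale $q$ so that $q(u)=1$. We have found pairwise
orthogonal vectors $u,Su,Tu,STu$ at which $q$ takes the values $1,b,d,bd$.
Note that pairwise orthogonal vectors are linearly independent if their
values are linearly independent over $F^2$.

Let $K=F(\sqrt b,\sqrt d)$. If $[K:F]=4$, then $1,b,d,bd$ are linearly
independent over $F^2$, so $b\neq 0$ and the four vectors are linearly
independent. As $B$ is nondegenerate, there is $y\in V$ orthogonal to
$Su,Tu,STu$ with $B(u,y)=1$. On the span of these five vectors $q$ is
$[1,h]\perp\qf{b,d,bd}$, where $h=q(y)$. This is a neighbor of the form
$\qpf{b,d,h}$ of type (d).

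Suppose finally that $[K:F]\leq 2$. Taking the square root of $f(\alpha)=0$
gives $\alpha^2+\sqrt b\,\alpha+\sqrt d=0$, whence
$$4=[E:F]\leq[K(\alpha):F]\leq 2[K:F]\leq 4.$$
So $K\subset E$, and $K=F(\sqrt g)$ for a nonsquare $g\in\{b,d\}$. Take
$v\in\{Su,Tu\}$ with $q(v)=g$. Then $u,v$ are linearly independent, so there
is $y\in V$ orthogonal to $v$ with $B(u,y)=1$. On the span of $u,y,v$ the
form $q$ is $[1,h]\perp\qf{g}$, where $h=q(y)$. This is a neighbor of the
form $\qpf{g,h}$ of type (b).
\end{proof}

For use in the next section, we record what the proof gives in low
dimension; compare \cite[Corollary 5.6]{hs}.

\begin{coro}\label{small}
An anisotropic form $q\in W_q(E/F)$ of dimension $4$ or $6$ dominates a
neighbor of a form of type {\rm (b)}, {\rm (c)} or
\begin{enumerate}
\item[{\rm (a$'$)}] $\qpf{h,g}$, where $h\in F^*$ and $g\in F\cap\wp(E)$.
\end{enumerate}
\end{coro}

\begin{proof}
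Type (d) arose above only from four linearly independent, pairwise
orthogonal vectors. Since $B$ is alternating and nondegenerate, these
require $\dim q\geq 8$. If type (a) arises, then after scaling
$q\cong[1,g]\perp q'$, and $q$ dominates $[1,g]\perp\qf{h}$ for any nonzero
value $h$ of $q'$.
\end{proof}

\section{Application to the Brauer kernel}

For $r\in F^*$ and $s\in F$, let $(r,s]$ be the quaternion algebra with
norm form $\qpf{r,s}$. This section uses some further classical facts. The
Arf invariant is additive on $W_qF$; it is trivial on $\lambda\qpf{r,s}$
and nontrivial on anisotropic nonsingular binary forms. On its kernel, the
Clifford invariant is a homomorphism to the Brauer group that sends
$\lambda\qpf{r,s}$ to the class of $(r,s]$ \cite[\S\S 13, 14]{ekm}. A
central division algebra of degree $4$ and exponent $2$ is a tensor product
of two quaternion algebras \cite[p.~174]{alb}. Finally, the norm form of a
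quaternion division algebra and the Albert form of a biquaternion division
algebra are anisotropic, of dimension $4$ and $6$ respectively. They have
trivial Arf invariant, their Clifford invariant is the class of the
algebra, and they are hyperbolic over each of its splitting fields
\cite[\S 12]{ekm}, \cite{j}, \cite{ms}.

\begin{theo}[{\cite[Theorem 6.2]{hs}}]
A central division $F$-algebra $D$ of exponent $2$ is split by $E$ if and
only if it is a tensor product of one or two quaternion algebras $(r,s]$
with $\qpf{r,s}$ of type {\rm (a$'$)}, {\rm (b)} or {\rm (c)}.
\end{theo}

\begin{proof}
These quaternion algebras are split by $E$, because their norm forms lie in
$W_q(E/F)$. Conversely, if $E$ splits $D$, then $D$ has degree $2$ or $4$.
Let $q\in W_q(E/F)$ be its norm form or its Albert form. By Corollary
\ref{small} and Lemma \ref{reduce}, $q=\lambda\pi+q'$ in $W_qF$, where
$\pi$ is of type (a$'$), (b) or (c), and $q'\in W_q(E/F)$ is anisotropic
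with $\dim q'<\dim q$. The Arf invariant of $q'$ is trivial, so
$\dim q'\neq 2$. Thus $q'=0$ if $\dim q=4$. If $\dim q=6$, then
$\dim q'=4$, and the same argument shows that $q'$ is itself a scalar
multiple of a form of type (a$'$), (b) or (c). Now take Clifford invariants
and compare degrees.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a2} H.~Ahmad, \emph{Witt kernels of bi-quadratic extensions in
characteristic $2$}, Bull. Austral. Math. Soc. \textbf{69} (2004), 433--440.

\bibitem{a3} H.~Ahmad, \emph{The Witt kernels of purely inseparable quartic
extensions}, Linear Algebra Appl. \textbf{395} (2005), 265--273.

\bibitem{alb} A.\,A.~Albert, \emph{Structure of algebras}, Amer. Math. Soc.
Colloq. Publ. \textbf{24}, 1939.

\bibitem{aj} R.~Aravire and B.~Jacob, \emph{Cohomology and graded Witt group
kernels for extensions of degree four in characteristic two}, J. Algebra
(2016).

\bibitem{b} R.~Baeza, \emph{Quadratic forms over semilocal rings}, Lecture
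Notes in Math. \textbf{655}, Springer, 1978.

\bibitem{dh} A.~Dolphin and D.\,W.~Hoffmann, \emph{Differential forms and
bilinear forms under field extensions}, J. Algebra \textbf{441} (2015),
398--425.

\bibitem{ekm} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic
and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ.
\textbf{56}, 2008.

\bibitem{hrt} D.~Haile, L.~Rowen and J.-P.~Tignol, \emph{On quaternion
algebras split by a given extension, Clifford algebras and hyperelliptic
curves}, Algebr. Represent. Theory \textbf{23} (2020), 1807--1826.

\bibitem{ht} D.~Haile and J.-P.~Tignol, \emph{Algebras with involution that
become hyperbolic under a given extension}, J. Algebra \textbf{199} (1998),
94--123.

\bibitem{hl} D.\,W.~Hoffmann and A.~Laghribi, \emph{Quadratic forms and
Pfister neighbors in characteristic $2$}, Trans. Amer. Math. Soc.
\textbf{356} (2004), 4019--4053.

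\bibitem{hs} D.\,W.~Hoffmann and M.~Sobiech, \emph{Witt kernels and Brauer
kernels for quartic extensions in characteristic two}, J. Pure Appl. Algebra
\textbf{219} (2015), 4619--4634. Statement numbers refer to arXiv:1403.3064.

\bibitem{j} N.~Jacobson, \emph{Some applications of Jordan norms to
involutorial simple associative algebras}, Adv. Math. \textbf{48} (1983),
149--165.

\bibitem{llt} T.\,Y.~Lam, D.\,B.~Leep and J.-P.~Tignol, \emph{Biquaternion
algebras and quartic extensions}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{77} (1993), 63--102.

\bibitem{mm} P.~Mammone and R.~Moresi, \emph{Formes quadratiques, alg\`ebres
\`a division et extensions multiquadratiques ins\'eparables}, Bull. Belg.
Math. Soc. Simon Stevin \textbf{2} (1995), 311--319.

\bibitem{ms} P.~Mammone and D.\,B.~Shapiro, \emph{The Albert quadratic form
for an algebra of degree four}, Proc. Amer. Math. Soc. \textbf{105} (1989),
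525--530.

\bibitem{si} A.\,S.~Sivatski, \emph{The Witt ring kernel for a fourth degree
field extension}, Linear Algebraic Groups and Related Structures preprint
server, Bielefeld, no.~286 (2008).

\bibitem{so} M.~Sobiech, \emph{The behavior of differential, quadratic and
bilinear forms under purely inseparable field extensions}, arXiv:1512.02079.

\end{thebibliography}

\end{document}
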